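\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[Equilibrium in a dynamical environment]
{Convergence to equilibrium for particles in a dynamical random environment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{random walk in random environment, invariant distribution, Cox process, Poisson approximation}
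\subjclass[2020]{60K35, 60K37}

\begin{abstract}
We consider independent random walks on $\Z^d$ that share an i.i.d.\ space-time environment. Joseph, Rassoul-Agha and Sepp\"al\"ainen identified the spatially ergodic equilibria of this system, and proved convergence to them in dimensions one and two. We give a short, self-contained proof of their theorem. It rests on one second moment estimate, which comes from a telescoping sum. The proof is the same in every dimension. It extends the convergence to $d\ge3$ and shows that the stationary process is mixing in time. The same computation gives the equilibrium covariances.
\end{abstract}
\maketitle

\section{Introduction and results}

This note concerns a system of random walks on $\Z^d$ whose jump probabilities are drawn independently at each site and each time. All the walks use the same jump probabilities, and they have no other influence on each other. Joseph, Rassoul-Agha and Sepp\"al\"ainen \cite[Theorem 1.1]{JRS} proved that at each density there is exactly one spatially ergodic equilibrium, a mixture of Poisson product measures. They showed that it is tail trivial, that it is ergodic in time, and that for $d\le2$ it attracts all spatially ergodic distributions of that density.

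Their proof has a separate argument for each main step. The Poisson intensity is controlled by comparing the Green functions of two Markov chains, with the help of the potential theory of random walk. Ergodicity in time is reduced to tail triviality by displacing particles one by one. Uniqueness comes from a coupling of two particle systems and an ordering of extremal invariant measures, for which lemmas of Andjel \cite{And} are quoted. Convergence comes from the annihilation of discrepancies in the coupling, and this step needs recurrence.

We replace these four arguments by one. Given the environment, the mean occupation numbers evolve linearly. We show that this linear evolution is bounded in $L^2$ and sends every centered ergodic field to zero. Applied to the constant field, this constructs the Poisson intensity. Applied to i.i.d.\ signs, it shows that the occupation variables become conditionally Poisson. Applied to the initial configuration, it identifies their means. Convergence to equilibrium follows in all dimensions, and invariance, uniqueness and ergodicity in time are then immediate.

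Several of the ideas are old. For particles without a random environment, convergence through Poisson approximation goes back to Dobrushin and Stone \cite{Dob,Sto}; see also \cite{HR}. The closest precedent for our plan is the work of Liggett and Spitzer \cite{LS}, who studied coupled random walks together with associated linear systems by second moment methods. See also \cite[Chapter IX]{Lig} and \cite{CKP}. Expansions of the quenched transition probabilities in the centered environment appear in \cite{BMP} and, in martingale form, in \cite{DP}. Our use of such an expansion is the standard one for stochastic heat equations with weak noise, as in \cite[Section 2]{JKKM}. The martingale that defines the intensity is that of \cite{RS,JRS}, and the observation behind tail triviality is taken from \cite{JRS}.

What makes the proof short is Lemma \ref{lm:tel}. In the present model the weak noise condition holds automatically, because the series that has to be less than $1$ is dominated by a telescoping one. The article \cite{JRS} also studies fluctuations of the current in one dimension, which we do not discuss.

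\subsection{The model and its invariant distributions}

Fix $d\ge1$ and $R<\infty$. An environment is a family $\om=(\om_{x,s})_{(x,s)\in\Z^d\times\Z}$ of probability vectors on $\Z^d$, each supported on $\{z:\abs z\le R\}$. Under $\bP$ these vectors are i.i.d. Their mean is $p(z)=\E\,\om_{0,0}(z)$, and shifts act by $(T_{x,s}\om)_{y,t}=\om_{x+y,s+t}$. The assumptions are those of \cite{JRS}:
\begin{gather}
\bP\{\om_{0,0}\text{ is not a point mass}\}>0,\label{ass1}\\
\text{$p$ is not supported on a coset of a proper subgroup of $\Z^d$.}\label{ass2}
\end{gather}

Given $\om$, particles move independently, and a particle at $x$ at time $s$ steps to $y$ with probability $\om_{x,s}(y-x)$. Let $\pi_{s,t}(x,y)$ be the resulting probability of going from $x$ at time $s$ to $y$ at time $t\ge s$. Let $\eta_n(x)$ be the number of particles at $x$ at time $n$. We write $P^\om_\eta$ for the quenched law of the process started at time $0$ from $\eta\in\Z_+^{\Z^d}$. The averaged laws are $P_\eta=\int P^\om_\eta\,\bP(d\om)$ and $P_\nu=\int P_\eta\,\nu(d\eta)$. The time levels of $\om$ are i.i.d., so under the averaged laws $(\eta_n)$ is a time-homogeneous Markov chain. Invariance refers to this chain.

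The equilibria are built from the functions
\begin{equation}\label{def:f}
f_n(\om)=\sum_x\pi_{-n,0}(x,0)\qquad\text{and}\qquad f(\om)=\lim_{n\to\infty}f_n(\om),
\end{equation}
where we set $f(\om)=0$ if there is no finite limit. By Proposition \ref{pr:f} below, the limit exists almost surely, $\E f=1$, $\E f^2<\infty$, and $f$ is an invariant density for the environment viewed from one particle. For $0\le\rho<\infty$ put
\[
\mu^{\rho,\om}=\bigotimes_{x\in\Z^d}\mathrm{Poisson}\bigl(\rho f(T_{x,0}\om)\bigr)
\qquad\text{and}\qquad
\mu^\rho=\int\mu^{\rho,\om}\,\bP(d\om).
\]
Let $\mathcal E_\rho$ be the set of probability measures on $\Z_+^{\Z^d}$ that are stationary and ergodic under spatial shifts and give $\eta(0)$ mean $\rho$.

\begin{theorem}\label{th:main}
Let $d\ge1$ and $0\le\rho<\infty$, and assume \eqref{ass1} and \eqref{ass2}.

{\rm(a)} The measure $\mu^\rho$ belongs to $\mathcal E_\rho$, is invariant, and is the only invariant measure in $\mathcal E_\rho$. Its tail $\sigma$-field is trivial. Under $P_{\mu^\rho}$ the process $(\eta_n)$ is mixing, and hence ergodic, with respect to time shifts.

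{\rm(b)} For every $\nu\in\mathcal E_\rho$ we have $P_\nu\{\eta_n\in\cdot\,\}\Rightarrow\mu^\rho$ as $n\to\infty$.
\end{theorem}

This contains Theorem 1.1 of \cite{JRS}. The additions are mixing in part (a) and the dimensions $d\ge3$ in part (b).

The proof also recovers the covariance formula \cite[Theorem 1.2]{JRS}. For $\theta\in\T^d=(-\pi,\pi]^d$ write $\hat g(\theta)=\sum_zg(z)e^{i\theta\cdot z}$, and set
\[
\lambda(\theta)=\E\abs{\hat\om_{0,0}(\theta)}^2,\qquad \bar\lambda(\theta)=\abs{\hat p(\theta)}^2 .
\]
Then $\bar\lambda\le\lambda\le1$. If $\bar\lambda(\theta)=1$, then $e^{i\theta\cdot(z-z')}=1$ for all $z,z'$ in the support of $p$. These differences generate $\Z^d$ by \eqref{ass2}, and so
\begin{equation}\label{aper}
\bar\lambda(\theta)<1\quad\text{for }\theta\in\T^d\setminus\{0\}.
\end{equation}
Thus we can define
\[
\beta(m)=\frac1{(2\pi)^d}\int_{\T^d}\cos(\theta\cdot m)\,\frac{1-\lambda(\theta)}{1-\bar\lambda(\theta)}\,d\theta,\qquad m\in\Z^d.
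\]

\begin{theorem}\label{th:cov}
Under the same assumptions, $\Var f=\beta(0)^{-1}-1$, and $\Cov(f,f\circ T_{m,0})=-\beta(m)/\beta(0)$ for $m\ne0$.
\end{theorem}

Theorem \ref{th:main} is proved in Sections \ref{sec:mean} and \ref{sec:inv}. Apart from elementary properties of Poisson variables, the proof uses only the $L^2$ martingale convergence theorem, Kolmogorov's 0--1 law, the mean ergodic theorem, and Herglotz's representation of a stationary covariance. Section \ref{sec:cov} proves Theorem \ref{th:cov} and is not needed for Theorem \ref{th:main}.

\subsection*{Notation}
For functions on $\Z^d$, $\norm\cdot$ is the $\ell^2$ norm, $*$ is convolution, and $\one$ is the constant function $1$. The $j$-fold convolution of $p$ is $p_j$, with $p_0$ the unit mass at $0$. A function of $\eta$ is \emph{local} if it depends on finitely many coordinates. We abbreviate $\mu(\psi)=\int\psi\,d\mu$. Boldface $\mE$ is joint expectation over $\om$ and an initial field that is independent of $\om$.

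\section{The quenched mean process}\label{sec:mean}

For $\xi:\Z^d\to\mathbb R$ define
\[
M_n\xi(y)=\sum_x\xi(x)\,\pi_{0,n}(x,y).
\]
In particular $M_n\eta(y)=E^\om_\eta[\eta_n(y)]$. Since jumps are bounded, this and all similar spatial sums have finitely many nonzero terms.

The effect of the randomness at $(x,s)$, after $j$ further steps of the averaged walk, is measured by
\[
\Delta^j_{x,s}=(\om_{x,s}-p)*p_j\qquad\text{and}\qquad b_j=\E\norm{\Delta^j_{0,0}}^2 .
\]
Let $\gamma=\E\norm{\om_{0,0}}^2$. A probability vector has norm less than $1$ unless it is a point mass, so \eqref{ass1} says that $\gamma<1$.

\begin{lemma}\label{lm:tel}
$\sum_{j\ge0}b_j\le\gamma$.
\end{lemma}

\begin{proof}
The mean of $\om_{0,0}*p_j$ is $p_{j+1}$, so $b_j=\E\norm{\om_{0,0}*p_j}^2-\norm{p_{j+1}}^2$. Also $\norm{\om_{0,0}*p_j}\le\norm{p_j}$, because $\om_{0,0}*p_j$ is a convex combination of translates of $p_j$. Hence
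\[
b_0=\gamma-\norm{p_1}^2\qquad\text{and}\qquad b_j\le\norm{p_j}^2-\norm{p_{j+1}}^2\quad\text{for }j\ge1.
\]
Now add over $j$.
\end{proof}

\begin{proposition}\label{pr:L2}
Let $(\xi(x))_{x\in\Z^d}$ be a real, stationary, square-integrable random field that is independent of $\om$. Let $v_n=\mE[M_n\xi(y)^2]$, which by stationarity does not depend on $y$.

{\rm(a)} For all $n$, $v_n\le v_0/(1-\gamma)$.

{\rm(b)} If $\xi$ is ergodic and has mean zero, then $v_n\to0$.
\end{proposition}

\begin{proof}
Write $\xi_k=M_k\xi$. From $\xi_{k+1}(y)=\sum_x\xi_k(x)\om_{x,k}(y-x)$ we get
\[
(\xi_{k+1}*p_j)(y)-(\xi_k*p_{j+1})(y)=\sum_x\xi_k(x)\,\Delta^j_{x,k}(y-x).
\]
Take $j=n-1-k$ and add over $0\le k<n$:
\begin{equation}\label{duh}
\xi_n(y)=(\xi*p_n)(y)+\sum_{k=0}^{n-1}\sum_x\xi_k(x)\,\Delta^{n-1-k}_{x,k}(y-x).
\end{equation}
The terms on the right are orthogonal in $L^2$. Indeed, the factor $\Delta$ in the term indexed by $(x,k)$ is a centered function of $\om_{x,k}$ alone. The vector $\om_{x,k}$ does not enter $\xi_k(x)$, or $\xi*p_n$, or any other term $(x',k')$ with $k'\le k$. Therefore
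\begin{equation}\label{ren}
v_n=a_n+\sum_{j=0}^{n-1}b_j\,v_{n-1-j},\qquad\text{where }a_n=\mE[(\xi*p_n)(0)^2].
\end{equation}

(a) Jensen's inequality gives $a_n\le v_0$. If the bound holds for all indices below $n$, then \eqref{ren} and Lemma \ref{lm:tel} give $v_n\le v_0+\gamma v_0/(1-\gamma)=v_0/(1-\gamma)$.

(b) By Herglotz's theorem, $\mE[\xi(0)\xi(x)]=\int e^{i\theta\cdot x}\sigma(d\theta)$ for a finite measure $\sigma$ on $\T^d$. The atom $\sigma\{0\}$ is the limit of the second moments of the averages of $\xi$ over growing cubes, so it is zero by the mean ergodic theorem. By \eqref{aper} and dominated convergence, $a_n=\int\bar\lambda^n\,d\sigma\to0$. The number $L=\limsup_nv_n$ is finite by (a). Since $(v_n)$ is bounded and $\sum b_j\le\gamma$, taking the upper limit in \eqref{ren} gives $L\le\gamma L$. Hence $L=0$.
\end{proof}

\section{Invariant measures}\label{sec:inv}

We first construct the density $f$ and check the spatial properties of $\mu^\rho$. By a shift of space and time,
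\begin{equation}\label{shift}
M_n\one(y)=f_n(T_{y,n}\om).
\end{equation}

\begin{proposition}\label{pr:f}
We have $f_n\to f$ almost surely and in $L^2(\bP)$, with $\E f=1$ and $\E f^2\le(1-\gamma)^{-1}$. If $X_n$ is the position of a particle started at the origin, then $f\,d\bP$ is invariant for the chain $T_{X_n,n}\om$.
\end{proposition}

\begin{proof}
Decomposing according to the first step,
\[
f_{n+1}=\sum_y\Bigl(\sum_x\om_{x,-n-1}(y-x)\Bigr)\pi_{-n,0}(y,0).
\]
The inner sum has mean $1$ and is independent of the levels $-n,\dots,-1$. So $(f_n)$ is a martingale with $f_0=1$. By \eqref{shift} and Proposition \ref{pr:L2}(a) with $\xi=\one$, we have $\E f_n^2\le(1-\gamma)^{-1}$. The martingale convergence theorem gives the first assertion.

Decomposing according to the last step and letting $n\to\infty$ gives $f(\om)=\sum_zf(T_{-z,-1}\om)\,\om_{-z,-1}(z)$ almost surely. By the shift invariance of $\bP$, this implies $\E[f\sum_z\om_{0,0}(z)\,G\circ T_{z,1}]=\E[fG]$ for bounded measurable $G$, which is the second assertion.
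\end{proof}

\begin{lemma}\label{lm:tail}
The measure $\mu^\rho$ belongs to $\mathcal E_\rho$ and has a trivial tail $\sigma$-field.
\end{lemma}

\begin{proof}
Let $(U_y)_{y\in\Z^d}$ be i.i.d.\ uniform on $(0,1)$ and independent of $\om$. Let $\eta(y)$ be the $U_y$-quantile of the Poisson distribution with mean $\rho f(T_{y,0}\om)$. Then $\eta$ has law $\mu^\rho$ and mean $\rho\,\E f=\rho$. It is a shift-covariant function of an i.i.d.\ field, so it is stationary and ergodic.

By \eqref{def:f}, $\eta(y)$ is a function of $U_y$ and of the vectors $\om_{x,s}$ with $s<0$ and $\abs{x-y}\le R\abs s$. So each of the independent variables $U_x$, $\om_{x,s}$ enters only finitely many of the $\eta(y)$. A tail event of $\eta$ is therefore a tail event of this independent family, and Kolmogorov's 0--1 law applies.
\end{proof}

\subsection{Proof of convergence and uniqueness}

Let $S\psi(\eta)=E_\eta[\psi(\eta_1)]$ be the transition operator of the averaged chain. The rest of Theorem \ref{th:main} follows from the next statement.

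\begin{proposition}\label{pr:conv}
If $\nu\in\mathcal E_\rho$ and $\psi$ is bounded and local, then $S^n\psi\to\mu^\rho(\psi)$ in $L^1(\nu)$.
\end{proposition}

\begin{proof}
We may assume that $0\le\psi\le1$. Let $\psi$ depend only on the sites of the finite set $A$. We claim that for every $\eta$, $\om$ and $n$,
\begin{equation}\label{pois}
\begin{aligned}
\bigl\lvert E^\om_\eta[\psi(\eta_n)]-\mu^{\rho,T_{0,n}\om}(\psi)\bigr\rvert
&\le\abs A\sum_{y\in A}\sum_x\eta(x)\,\pi_{0,n}(x,y)^2\\
&\qquad+\sum_{y\in A}\bigl\lvert M_n\eta(y)-\rho f(T_{y,n}\om)\bigr\rvert .
\end{aligned}
\end{equation}
This is the usual Poisson approximation \cite{HL}. A particle started at $x$ is in $A$ at time $n$ with probability $r=\sum_{y\in A}\pi_{0,n}(x,y)$, and only finitely many particles have $r>0$. Each of these contributes to $A$ a Bernoulli($r$) number of points, placed according to $\pi_{0,n}(x,\cdot)/r$. Replace this number by a Poisson($r$) number, with the points placed independently. The cost in total variation is at most
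\[
r(1-e^{-r})\le r^2\le\abs A\sum_{y\in A}\pi_{0,n}(x,y)^2.
\]
When this has been done for every particle, the counts at the sites $y\in A$ are independent Poisson variables with means $M_n\eta(y)$. Changing a Poisson mean from $a$ to $a'$ costs at most $\abs{a-a'}$. Adding the costs proves \eqref{pois}.

Now let $\eta$ have law $\nu$ and be independent of $\om$. We show that the expectations of both sums in \eqref{pois} tend to zero.

For the first sum, let $\xi$ be a field of i.i.d.\ fair signs $\pm1$, independent of $\om$. By Proposition \ref{pr:L2}(b),
\[
\mE\sum_x\eta(x)\,\pi_{0,n}(x,y)^2=\rho\,\E\sum_x\pi_{0,n}(x,y)^2=\rho\,\mE[M_n\xi(y)^2]\longrightarrow0.
\]

For the second sum, fix $K$, let $\rho_K$ be the mean of $\eta(0)\wedge K$, and put $\zeta(x)=(\eta(x)\wedge K)-\rho_K$. This field is bounded, centered and ergodic, and $\mE\abs{\eta(x)-\rho-\zeta(x)}\le2(\rho-\rho_K)$. Write $\eta=\zeta+(\eta-\rho\one-\zeta)+\rho\one$. By \eqref{shift} and $\sum_x\E\,\pi_{0,n}(x,y)=1$,
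\[
\mE\bigl\lvert M_n\eta(y)-\rho f(T_{y,n}\om)\bigr\rvert
\le\mE\abs{M_n\zeta(y)}+2(\rho-\rho_K)+\rho\,\E\abs{f_n-f}.
\]
As $n\to\infty$ the first and last terms vanish, by Propositions \ref{pr:L2}(b) and \ref{pr:f}. The middle term then vanishes as $K\to\infty$.

So the left side of \eqref{pois} tends to zero in $L^1(\nu\otimes\bP)$. The difference inside the absolute value has $\bP$-average $S^n\psi(\eta)-\mu^\rho(\psi)$, and Jensen's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Lemma \ref{lm:tail} gives the spatial properties of $\mu^\rho$. By Proposition \ref{pr:conv},
\begin{equation}\label{weak}
\nu(S^n\psi)\to\mu^\rho(\psi)\qquad\text{for all $\nu\in\mathcal E_\rho$ and all bounded local $\psi$.}
\end{equation}
This is part (b). It also shows that an invariant $\nu\in\mathcal E_\rho$ must equal $\mu^\rho$.

Because jumps are bounded, $S\psi$ is bounded and local whenever $\psi$ is. Apply \eqref{weak} with $\nu=\mu^\rho$ to both functions:
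\[
\mu^\rho(S\psi)=\lim_{n\to\infty}\mu^\rho(S^{n+1}\psi)=\mu^\rho(\psi).
\]
Thus $\mu^\rho$ is invariant.

It follows that $S$ is a contraction of $L^1(\mu^\rho)$. Bounded local functions are dense in this space, so Proposition \ref{pr:conv} gives $S^ng\to\mu^\rho(g)$ in $L^1(\mu^\rho)$ for every integrable $g$. Let $B$ and $C$ be events in path space, with $B$ determined by $\eta_0,\dots,\eta_k$, and take $g(\eta)=P_\eta(C)$. By the Markov property,
\[
\bigl\lvert P_{\mu^\rho}\bigl(B\cap\{(\eta_{k+n+t})_{t\ge0}\in C\}\bigr)-P_{\mu^\rho}(B)P_{\mu^\rho}(C)\bigr\rvert
\le\int\abs{S^ng-\mu^\rho(g)}\,d\mu^\rho\longrightarrow0.
\]
Every event in path space can be approximated in measure by such events $B$, so the process is mixing.
\end{proof}

\section{Covariances of the invariant density}\label{sec:cov}

\begin{proof}[Proof of Theorem \ref{th:cov}]
Use the expansion \eqref{duh} with $\xi=\one$, at the two points $y=0$ and $y=m$. As before, terms with different indices $(x,k)$ are orthogonal. Together with \eqref{shift} this gives
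\[
\Cov(f_n,f_n\circ T_{m,0})=\sum_{j=0}^{n-1}b_j(m)\,\E f_{n-1-j}^2,
\]
where, by Parseval's identity,
\[
b_j(m)=\E\sum_x\Delta^j_{0,0}(x)\,\Delta^j_{0,0}(x+m)
=\frac1{(2\pi)^d}\int_{\T^d}\cos(\theta\cdot m)\,(\lambda-\bar\lambda)\,\bar\lambda^j\,d\theta .
\]
The functions $(\lambda-\bar\lambda)\bar\lambda^j$ are nonnegative, and for $\theta\ne0$ their sum over $j\ge0$ is $1-(1-\lambda)/(1-\bar\lambda)\le1$. Since $f_n\to f$ in $L^2$, dominated convergence yields
\[
\Cov(f,f\circ T_{m,0})=\bigl(\delta_{0,m}-\beta(m)\bigr)\,\E f^2 .
\]
For $m=0$ the left side is $\E f^2-1$, so $\beta(0)\,\E f^2=1$. Both formulas follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} E.~D. Andjel. Invariant measures for the zero range process. \emph{Ann. Probab.} 10 (1982), 525--547.

\bibitem{BMP} C. Boldrighini, R.~A. Minlos and A. Pellegrinotti. Random walks in quenched i.i.d.\ space-time random environment are always a.s.\ diffusive. \emph{Probab. Theory Related Fields} 129 (2004), 133--156.

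\bibitem{CKP} J.~T. Cox, A. Klenke and E.~A. Perkins. Convergence to equilibrium and linear systems duality. In \emph{Stochastic Models}, CMS Conf. Proc. 26, Amer. Math. Soc., 2000.

\bibitem{Dob} R.~L. Dobrushin. On Poisson's law for distribution of particles in space. \emph{Ukrain. Mat. Zh.} 8 (1956), 127--134.

\bibitem{DP} H. Drillick and S. Parekh. Random walks in space-time random media in all spatial dimensions: the full subcritical fluctuation regime. arXiv:2510.22155, 2025.

\bibitem{HL} J.~L. Hodges and L. Le~Cam. The Poisson approximation to the Poisson binomial distribution. \emph{Ann. Math. Statist.} 31 (1960), 737--740.

\bibitem{HR} J.~R. Hoffman and J.~S. Rosenthal. Convergence of independent particle systems. \emph{Stochastic Process. Appl.} 56 (1995), 295--305.

\bibitem{JKKM} M. Joseph, D. Khoshnevisan, K. Kim and C. Mueller. The ergodic theory of SPDEs in a weak-noise regime. arXiv:2603.18384, 2026.

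\bibitem{JRS} M. Joseph, F. Rassoul-Agha and T. Sepp\"al\"ainen. Independent particles in a dynamical random environment. In \emph{Probability and Analysis in Interacting Physical Systems}, Springer, 2019. arXiv:1110.1889.

\bibitem{Lig} T.~M. Liggett. \emph{Interacting Particle Systems}. Springer, New York, 1985.

\bibitem{LS} T.~M. Liggett and F. Spitzer. Ergodic theorems for coupled random walks and other systems with locally interacting components. \emph{Z. Wahrsch. Verw. Gebiete} 56 (1981), 443--468.

\bibitem{RS} F. Rassoul-Agha and T. Sepp\"al\"ainen. An almost sure invariance principle for random walks in a space-time random environment. \emph{Probab. Theory Related Fields} 133 (2005), 299--314.

\bibitem{Sto} C. Stone. On a theorem by Dobrushin. \emph{Ann. Math. Statist.} 39 (1968), 1391--1401.

\end{thebibliography}
\end{document}
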